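\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\title{Metric Distortion of the Borda Rule with Representative Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elections in which the voters lie in a latent metric space and the $m$ candidates are drawn independently from the voter population. Cheng, Dughmi, and Kempe showed that in this model the Borda rule has constant expected distortion, although its distortion for adversarial candidates is linear in $m$. The value of the constant was left undetermined.

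We show that the expected distortion of Borda tends to exactly $3$ as $m$ grows, and is at most $4$ for every $m$. When every voter is a candidate, its distortion is at most $3$, and this is asymptotically tight. We also determine the expected distortion of every positional rule, for every $m$, up to a universal constant factor. Following an approach that Goel, Goyal, and Munagala developed for small-group deliberation, we write the condition that a candidate wins as a tail constraint on two independent draws, and collapse the resulting non-convex program to a few variables. We solve this program exactly and without computer assistance.
\end{abstract}

\section{Introduction}
Departments, cooperatives, and citizens' panels usually choose their leaders from among their own members. Many such bodies use a positional rule, in which each ballot awards points according to rank. The best known of these is the Borda rule, which gives a candidate one point for each rival ranked below it.

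Worst-case analysis gives a poor verdict on Borda. However, the bad instances crowd the ballot with candidates who resemble very few voters, and this is unlikely when the candidates come from the electorate. Our goal is to find out how well Borda performs in that situation. Our main result is that, with many candidates, it loses a factor of exactly $3$.

\subsection{Metric Distortion and Representative Candidates}
In the metric distortion framework~\cite{ABEPS18}, voters and candidates are points of a hidden metric space, and each voter ranks the candidates by distance. The social cost of a candidate is its average distance to the voters. The distortion of an election is the ratio of the social cost of the winner to that of the best candidate. If the $m$ candidates are placed adversarially, no deterministic rule has distortion below $3$, and Borda has distortion $2m-1$~\cite{ABEPS18}.

Cheng, Dughmi, and Kempe~\cite{CDK17} call the candidates \emph{representative} if they are drawn i.i.d.\ from the voter distribution. They analyzed two candidates and asked how voting rules behave when there are more. Their follow-up paper~\cite{CDK18} characterizes the positional rules whose expected distortion is bounded independently of $m$. Borda is such a rule, while Plurality and Veto are not. The characterization gives neither the value of the distortion when it is bounded, nor its growth rate in general when it is not. To our knowledge, the best explicit bounds for Borda are the ones reported in~\cite{CDK18}: $16$ for all $m$, and $10$ for large $m$.

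\begin{question}\label{q1}
What is the expected distortion of Borda with representative candidates? For a general positional rule, how does the expected distortion grow with $m$?
\end{question}

The next example shows that a minority can defeat a unanimous majority under Borda, even when the candidates are representative. It turns out to be a worst case.

\begin{example}\label{eg1}
Just under two thirds of the voters are at one point $z$. The rest are spread over many other points, and all distinct points are at distance $1$. About two thirds of the candidates are then at $z$, and the voters divide their support evenly among these. Fix a candidate $W$ outside $z$. The voters at $z$ rank $W$ first among the outside candidates. The other voters rank $W$ first overall, and rank the candidates at $z$ last. Then $W$ outscores every candidate at $z$. The winner has social cost close to $1$, while $z$ has social cost close to $1/3$.
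\end{example}

\subsection{Our Results}
We answer both parts of \cref{q1}. The bounds are collected in \cref{tab:results}.

\begin{table}[htbp]
\centering
\begin{tabular}{llll}
\toprule
Rule & Candidates & Upper bound & Lower bound\\
\midrule
Borda & representative & $\min\{4,\ 3+15/\sqrt m\}$ & $3-O\big(\sqrt{\log m/m}\big)$\\
Borda & all voters & $3$ & $3-O(1/m)$\\
Positional rule $g$ & representative & $17\,m/\kappa(g)$ & $m/(24\,\kappa(g))$\\
\bottomrule
\end{tabular}
\caption{\label{tab:results} Distortion with $m$ candidates. The first two rows are \cref{thm:borda,thm:lb}, and the last is \cref{thm:general}. The integer $\kappa(g)$ is defined from the scoring vector in \cref{eq:kappa}.}
\end{table}

\begin{itemize}
\item The expected distortion of Borda converges to $3$ (\cref{thm:borda,thm:lb}). We do not determine its exact value for each fixed $m$, but show that it never exceeds $4$. The upper bounds hold even against the best \emph{point} of the metric space, whether or not that point is on the ballot.

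\item In \emph{peer selection}, where the candidates are the voters themselves, Borda has distortion at most $3$ for every $m$. This and the previous result follow from a single inequality that holds for arbitrary slates of candidates (\cref{thm:distort}).

\item Every positional rule $g$ has expected distortion $\Theta(m/\kappa(g))$ (\cref{thm:general}). For instance, $k$-approval has expected distortion $\Theta(m/\min\{k,m-k\})$, and the Dowdall rule has expected distortion $\Theta(m/\log m)$.
\end{itemize}

\subsection{Technical Highlight: A Non-convex Program over Two Independent Draws}
Our method comes from the analysis of small-group deliberation by Goel, Goyal, and Munagala~\cite{GGM25}. They summarize each voter by one bounded number. The statement that a candidate wins becomes a tail constraint on a few independent copies of this number, and the distortion is controlled by the largest mean compatible with the constraint. For two copies, they move the values $a$ and $-a$ together until only a few values remain, and then solve a small non-convex program.

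The Borda rule involves no deliberation, but it has the same structure. A normalized Borda score is the probability of an event involving two independent draws, a voter and a rival candidate. When the candidates are representative, both draws come from essentially the same distribution. This leads to the following extremal problem.

\begin{theorem}[Proved in \cref{sec:solve}]\label{thm:main}
Let $T$ be a random variable with values in $[0,1]$, and let $b:[0,1]\to[0,1]$ be non-increasing. Suppose that for every $s\in[0,1)$,
\begin{align}
\Pr[T\le s]&\le b\!\left(\tfrac{1-s}{2}\right),\label{eq:c1}\\
\E\big[b(T)\,\one\{T\le s\}\big]&\ge \tfrac12\,\big(1-b(s)\big).\label{eq:c2}
\end{align}
Then $\E[T]\le 2\int_0^1 b(x)\,dx$. The constant $2$ is the best possible.
\end{theorem}

Here $T$ bounds how much worse the winner is than the optimum for a random voter, and $b$ is the tail of the distance to the optimum. If $Y$ is independent of $T$ and $\Pr[Y\ge x]=b(x)$, then \cref{eq:c2} reads $\Pr[T\le\min\{s,Y\}]\ge\frac12\Pr[Y<s]$.

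There are two differences from the program in~\cite{GGM25}. We have a tail constraint for every $s$, instead of one constraint on a median. Moreover, values are paired by the map $x\mapsto(1-x)/2$, which has infinite orbits, instead of by $a\mapsto -a$. We handle both by sampling five linked levels and comparing the constraints at those levels only. This relaxation has ten variables and loses nothing.

\subsection{Related Work}
\paragraph{Metric Distortion of Voting.} For adversarial candidates, the optimal deterministic distortion is $3$~\cite{GHS20,KK22}, and randomization does strictly better; see~\cite{CFHRWY26} for recent progress. Every positional rule has unbounded distortion as $m$ grows~\cite{SE17}. The thresholds that we use in \cref{sec:program}, and their integration over levels, come from the biased metrics of Charikar and Ramakrishnan~\cite{CR22}; see also~\cite{Kempe20}.

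\paragraph{Representative Candidates.} The closest earlier work is~\cite{CDK17,CDK18}. From~\cite{CDK18} we take the idea of comparing the winner's score with the average score in a ball around the optimum, as well as the two-cluster instance of \cref{sec:general}. The metric in \cref{eg1} is that of the two-candidate lower bound in~\cite{CDK17}, with different masses. What is new here is that we use all balls at once, keep track of how many points each voter can give the winner, and solve the resulting program exactly.

We do not claim that Borda is optimal among all rules in this model. A uniformly random representative candidate has expected distortion at most $2$ by the triangle inequality, and distortion $2$ is achievable deterministically in peer selection~\cite{GHS20}. \cref{q1} concerns the positional rules that are used in practice.

\paragraph{Small Deviations.} The programs in~\cite{GGM25} build on pipage rounding~\cite{AS04} and on Feige's work on sums of independent variables~\cite{Feige06}. Several extremal problems for such sums were recently solved~\cite{Ling26,CSW26}. Our program has different constraints, and we do not use those results.

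\section{Model and Preliminaries}\label{sec:prelim}
The voters form a probability space, and each voter $v$ has a location in a metric space with distance $d$. The social cost of a point $x$ is $SC(x)=\E_v[d(v,x)]$. We assume that social costs are finite, and exclude the trivial case in which all voters share one location. Thus $\inf_x SC(x)>0$.

There are $m\ge2$ candidates $c_1,\dots,c_m$, several of which may share a location. Each voter ranks them by non-decreasing distance. As in~\cite{GGM25}, a voter may order equidistant candidates arbitrarily. The candidates are \emph{representative} if their locations are independent draws from the voter distribution. In \emph{peer selection}, there are $m$ voters of equal mass and one candidate at the location of each.

\subsection{Positional Rules}
A positional rule is given by a vector $1=g_1\ge g_2\ge\dots\ge g_m=0$. A voter gives $g_i$ points to the candidate in position $i$. The score of a candidate is the average number of points it receives, and the winner $W$ is any candidate of largest score. Borda has $g_i=(m-i)/(m-1)$; in its analysis we rescale so that position $i$ earns $m-i$ points. The expected distortion of $g$ is
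\[
D_m(g)=\sup\ \E\left[\frac{SC(W)}{\min_i SC(c_i)}\right],
\]
where the expectation is over representative candidates, and the supremum is over metrics, voter distributions, and ways of breaking ties. If $\E[SC(W)]\le\gamma\cdot SC(o)$ for every point $o$, then $D_m(g)\le\gamma$. All our upper bounds are proved in this form.

\subsection{Thresholds and the Distortion of Borda's Rule}\label{sec:program}
Fix a point $o$ and an arbitrary slate of candidates with winner $W$. Call $r(x)=d(x,o)$ the \emph{radius} of $x$, and let $R=r(W)$. Define the tails of the radius among voters and among candidates by
\[
V(x)=\Pr_v[r(v)\ge x],\qquad H(x)=\frac{|\{i: r(c_i)\ge x\}|}{m}.
\]
Then $\int_0^\infty V=SC(o)$, and $\bar r:=\int_0^\infty H$ is the average radius of a candidate. For representative candidates, $\E[\bar r]=SC(o)$.

The \emph{threshold} of voter $v$ is
\[
T_v=\min\{r(c):\ c=W\text{, or $v$ ranks $c$ below }W\}\ \in[0,R].
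\]
Let $F(s)=\Pr_v[T_v\le s]$. Our first lemma holds for every voting rule.

\begin{lemma}\label{lem:threshold}
We have $SC(W)\le SC(o)+\E_v[T_v]$. Further, $F(s)\le V\big(\frac{R-s}{2}\big)$ for $0\le s<R$, and hence $\int_0^R F\le 2\,SC(o)$.
\end{lemma}
\begin{proof}
If $c$ attains the minimum in the definition of $T_v$, then $d(v,W)\le d(v,c)\le r(v)+T_v$. Averaging over $v$ gives the first claim. Next, $R\le r(v)+d(v,W)\le 2r(v)+T_v$. Therefore $T_v\le s$ implies $r(v)\ge (R-s)/2$, which is the second claim. Integrating it gives $\int_0^RF\le2\int_0^{R/2}V\le 2\,SC(o)$.
\end{proof}

The next lemma turns the fact that $W$ wins into a family of tail constraints.

\begin{lemma}\label{lem:winning}
If $W$ is a Borda winner, then for $0\le s<R$,
\[
\E_v\big[H(T_v)\,\one\{T_v\le s\}\big]\ \ge\ \tfrac12\big(1-H(s)\big).
\]
\end{lemma}
\begin{proof}
Let $I$ be the set of candidates of radius at most $s$, and let $a=|I|$. Then $W\notin I$ and $a\ge m(1-H(s))$. The claim is trivial if $a=0$, so assume $a\ge1$.

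A voter with $T_v>s$ ranks all of $I$ above $W$. On average, the members of $I$ receive at least $(a+1)/2$ more points from this voter than $W$ does.

Now consider a voter with $T_v\le s$. The candidate $W$ and all candidates ranked below it have radius at least $T_v$, so $W$ receives at most $mH(T_v)-1$ points. The members of $I$ receive at least $(a-1)/2$ points on average.

In both cases, the points of $W$ minus the average points of $I$ are at most
\[
mH(T_v)\,\one\{T_v\le s\}-\frac{a+1}{2}.
\]
Since $W$ has the largest score, the expectation of this quantity is non-negative.
\end{proof}

\paragraph{Mathematical Program for Distortion.} The two lemmas give the constraints of \cref{thm:main}, except that one involves $V$ and the other involves $H$. Both constraints remain true if the tail is increased, so we can use the larger of the two tails.

\begin{theorem}\label{thm:distort}
For every voter distribution, slate of candidates, Borda winner $W$, and point $o$,
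\[
SC(W)\ \le\ SC(o)+2\int_0^{R}\max\{V(x),H(x)\}\,dx.
\]
\end{theorem}
\begin{proof}
If $R=0$ there is nothing to prove. Otherwise, scale the metric so that $R=1$. Let $T=T_v$ for a random voter $v$, and let $b=\max\{V,H\}$. \cref{lem:threshold} and $b\ge V$ give \cref{eq:c1}. \cref{lem:winning} and $b\ge H$ give \cref{eq:c2}. By \cref{thm:main}, $\E[T]\le2\int_0^1b$, and the first claim of \cref{lem:threshold} completes the proof.
\end{proof}

\section{Distortion of the Borda Rule}\label{sec:borda}
We first prove \cref{thm:main}. We then derive the upper bounds on distortion in \cref{sec:upper}, and show that they are asymptotically tight in \cref{sec:lower}.

\subsection{Solving the Program}\label{sec:solve}
The constant $2$ is attained by the pair that corresponds to \cref{eg1}. Let $T=0$ with probability $1/3$ and $T=1$ otherwise. Let $b(0)=1$ and $b(x)=1/3$ for $x>0$. Then \cref{eq:c1,eq:c2} hold, and $\E[T]=2/3=2\int_0^1b$.

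For the upper bound, write $F(s)=\Pr[T\le s]$. Since $\E[T]=1-\int_0^1F$, we must show that
\begin{equation}\label{eq:goal}
\int_0^1\big(F(x)+2b(x)\big)\,dx\ \ge\ 1.
\end{equation}

\paragraph{Reduction to Five Levels.} Let $h(x)=(1-x)/2$. Draw $x_1$ uniformly from $(0,\frac14)$ and $x_2$ uniformly from $(\frac14,\frac13)$, and set
\[
x_3=h(x_2),\qquad x_4=h(x_1),\qquad x_5=1-2x_1 .
\]
These three levels are uniform on $(\frac13,\frac38)$, $(\frac38,\frac12)$, and $(\frac12,1)$ respectively. The five intervals partition $[0,1]$ up to their endpoints, and their lengths are $w_i/24$, where $w=(6,2,1,3,12)$. Let $F_i=F(x_i)$ and $b_i=b(x_i)$. The left side of \cref{eq:goal} is the expectation of $\frac1{24}\sum_i w_i(F_i+2b_i)$.

Note that $h(x_1)=x_4$, $h(x_2)=x_3$, and $h(x_5)=x_1$. Also $h(x_3)=(1+x_2)/4\ge x_2$, since $x_2\le\frac13$. Thus \cref{eq:c1} gives
\begin{equation}\label{eq:caps}
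F_1\le b_4,\qquad F_2\le b_3,\qquad F_3\le b_2,\qquad F_5\le b_1 .
\end{equation}
Let $p_i=F_{i+1}-F_i$ for $i=1,\dots,4$. We have $b(T)\le1$ always, and $b(T)\le b_i$ when $x_i<T\le x_{i+1}$. Therefore \cref{eq:c2}, at $s=x_1$ and at $s=x_5$, gives
\begin{equation}\label{eq:needs}
F_1\ge\frac{1-b_1}{2},\qquad F_1+\sum_{i=1}^4 b_ip_i\ \ge\ \frac{1-b_5}{2}.
\end{equation}
The following lemma now implies \cref{eq:goal}, and hence \cref{thm:main}.

\begin{lemma}\label{lem:finite}
Suppose $0\le F_1\le\dots\le F_5$ and $1\ge b_1\ge\dots\ge b_5\ge0$ satisfy \cref{eq:caps,eq:needs}. Then
\[
Z:=\sum_{i=1}^5w_i(F_i+2b_i)-24\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
If $F_1\ge\frac12$, then every $F_i\ge\frac12$, and $b_1,\dots,b_4\ge F_1\ge\frac12$. This gives $Z\ge12+12-24=0$. So assume that $N:=\frac12-F_1$ is positive. Then \cref{eq:needs} becomes
\begin{equation}\label{eq:N}
N\le\frac{b_1}{2},\qquad \sum_{i=1}^4b_ip_i+\frac{b_5}{2}\ \ge\ N .
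\end{equation}
Let $e=6(b_4-F_1)=6N+6b_4-3$, which is non-negative by \cref{eq:caps}. We will also use that
\begin{equation}\label{eq:e}
b_4>\tfrac25\quad\Longrightarrow\quad e>6N-\tfrac35 .
\end{equation}

\paragraph{Four lower bounds on $Z$.} For a vector $\gamma=(\gamma_1,\dots,\gamma_4)$, write $C(\gamma)=\sum_{i=1}^4\gamma_ip_i+24b_5$. We have $\sum_iw_iF_i=24F_1+18p_1+16p_2+15p_3+12p_4$. Substituting $F_1=\frac12-N$ and $6b_4=e+3-6N$ gives the identity \eqref{eq:R3} below. By \cref{eq:caps},
\[
b_3\ge\tfrac12-N+p_1,\qquad b_2\ge\tfrac12-N+p_1+p_2,\qquad b_1\ge\tfrac12-N+p_1+p_2+p_3+p_4 .
\]
Substituting these three bounds one after another gives the remaining lines:
\begin{align}
Z&=12b_1+4b_2+2b_3-9-30N+e+C(18,16,15,12)\label{eq:R3}\\
&\ge12b_1+4b_2-8-32N+e+C(20,16,15,12)\label{eq:R2}\\
&\ge12b_1-6-36N+e+C(24,20,15,12)\label{eq:R1}\\
&\ge-48N+e+C(36,32,27,24).\label{eq:R0}
\end{align}
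Call $\lambda\in[0,48]$ \emph{admissible} for $\gamma$ if $\lambda b_i\le\gamma_i$ for $i=1,\dots,4$. By \cref{eq:N}, an admissible $\lambda$ satisfies $C(\gamma)\ge\lambda N$. In each case below we pick one of the four lines and an admissible $\lambda$ for its vector.

\paragraph{Case 1: $b_4\ge\frac12$.} Use \eqref{eq:R3} with $\lambda=12/b_1\le24$. Here $4b_2+2b_3\ge3$ and $e\ge6N$, so
\[
Z\ \ge\ 12b_1-6-24N+\frac{12N}{b_1}\ =\ (2b_1-1)\Big(6-\frac{12N}{b_1}\Big)\ \ge\ 0,
\]
because $b_1\ge\frac12$ and $N\le b_1/2$. In the remaining cases, we assume $b_4<\frac12$.

\paragraph{Case 2: $b_3\ge\frac{15}{28}$.} Let $\mu=30$ if $b_4\le\frac25$, and $\mu=24$ otherwise, so that $\mu b_4\le12$. Use \eqref{eq:R3} with
\[
\lambda=\min\{18/b_1,\ 16/b_2,\ 15/b_3,\ \mu\}.
\]
Let $K=12b_1+4b_2+2b_3-9$, so that $K\ge18b_3-9\ge\frac9{14}>\frac35$. Then $Z\ge K+e-(30-\lambda)N$.

If $\lambda=\mu=30$, this is positive. If $\lambda=\mu=24$, it is positive by \cref{eq:e}. Otherwise $\lambda=\gamma_i/b_i\le30$ for some $i\le3$, where $(\gamma_1,\gamma_2,\gamma_3)=(18,16,15)$. Using $e\ge0$, then $N\le b_1/2$, and then $b_1\ge b_i$, we get
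\[
Z\ \ge\ \Big(\frac{\gamma_i}{2b_i}-3\Big)b_1+4b_2+2b_3-9\ \ge\ \frac{\gamma_i}{2}-3b_i+4b_2+2b_3-9 .
\]
For $i=1,2,3$, the right side equals $4b_2+2b_3-3b_1$, $\ b_2+2b_3-1$, and $4b_2-b_3-\frac32$ respectively. Each of these is positive, since $1\ge b_1\ge b_2\ge b_3>\frac12$.

\paragraph{Case 3: $b_3<\frac{15}{28}$ and $b_2\ge\frac23$.} Use \eqref{eq:R2} with $\lambda=\min\{20/b_1,\ 16/b_2\}$. This is admissible, since $\lambda\le24$, $24b_3<15$, and $24b_4<12$. By $e\ge0$ and $N\le b_1/2$,
\[
Z\ \ge\ 4b_2-4b_1-8+\frac{\lambda b_1}{2}.
\]
If $\lambda=20/b_1$, the right side is $2+4b_2-4b_1>0$. If $\lambda=16/b_2$, it is $(b_1-b_2)(8/b_2-4)\ge0$.

\paragraph{Case 4: $b_3<\frac{15}{28}$, $b_2<\frac23$, and $b_1\ge\frac34$.} Let $\mu=28$ if $b_4\le\frac25$, and $\mu=24$ otherwise. Use \eqref{eq:R1} with $\lambda=\min\{24/b_1,\ \mu\}$. This is admissible, since $28b_2<20$, $28b_3<15$, and $\mu b_4\le12$. We get $Z\ge12b_1-6+e-(36-\lambda)N$, and we again use $N\le b_1/2$.
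\begin{itemize}
\item If $\lambda=24/b_1$, then $Z\ge6-6b_1\ge0$.
\item If $\lambda=\mu=28$, then $Z\ge8b_1-6\ge0$.
\item If $\lambda=\mu=24$, then \cref{eq:e} gives $Z\ge12b_1-\frac{33}{5}-6N\ge9b_1-\frac{33}5>0$.
\end{itemize}

\paragraph{Case 5: $b_3<\frac{15}{28}$, $b_2<\frac23$, and $b_1<\frac34$.} Now $\lambda=48$ is admissible for $(36,32,27,24)$, so \eqref{eq:R0} gives $Z\ge e\ge0$.
\end{proof}

\subsection{Distortion Bounds for Every $m$}\label{sec:upper}
\begin{theorem}\label{thm:borda}
For every $m\ge2$, we have $D_m(\mathrm{Borda})\le\min\{4,\ 3+15/\sqrt m\}$. In peer selection, every Borda winner satisfies $SC(W)\le3\,SC(o)$ for every point $o$.
\end{theorem}
\begin{proof}
In peer selection $H=V$, so \cref{thm:distort} gives $SC(W)\le SC(o)+2\int_0^\infty V=3\,SC(o)$. We now turn to representative candidates.

\paragraph{The bound of $4$.} Since $H\le1$, \cref{lem:winning} gives $2F(s)+H(s)\ge1$ for $s<R$. Integrating and using \cref{lem:threshold},
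\begin{equation}\label{eq:R}
R\ \le\ 2\int_0^RF+\bar r\ \le\ 4\,SC(o)+\bar r .
\end{equation}
The first of these inequalities gives
\[
\E_v[T_v]=R-\int_0^RF\ \le\ \int_0^RF+\bar r\ \le\ 2\,SC(o)+\bar r.
\]
Hence $SC(W)\le3\,SC(o)+\bar r$ for every slate. Taking the expectation gives $\E[SC(W)]\le4\,SC(o)$.

\paragraph{The bound of $3+15/\sqrt m$.} Let $\Delta=\sup_x|H(x)-V(x)|$. By \cref{thm:distort,eq:R},
\[
SC(W)\ \le\ 3\,SC(o)+2\Delta R\ \le\ 3\,SC(o)+8\Delta\,SC(o)+2\Delta\bar r .
\]
The Dvoretzky--Kiefer--Wolfowitz inequality, with Massart's constant~\cite{Massart90}, states that for $m$ i.i.d.\ real samples, $\Pr[\Delta>t]\le2e^{-2mt^2}$ for all $t>0$. Integrating over $t$ gives $\E[\Delta]\le\sqrt{\pi/(2m)}$.

To bound $\E[\Delta\bar r]$, let $\Delta'$ be the corresponding deviation for the first $m-1$ candidates. Then $\Delta\le\frac{m-1}{m}\Delta'+\frac1m$, and $\Delta'$ is independent of $c_m$. By symmetry among the candidates,
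\[
\E[\Delta\bar r]=\E[\Delta\,r(c_m)]\ \le\ \Big(\frac{m-1}{m}\,\E[\Delta']+\frac1m\Big)SC(o)\ \le\ \Big(\sqrt{\frac{\pi}{2m}}+\frac1m\Big)SC(o).
\]
Altogether, $\E[SC(W)]/SC(o)\le3+10\sqrt{\pi/(2m)}+2/m\le3+15/\sqrt m$.
\end{proof}

\subsection{Matching Lower Bound}\label{sec:lower}
\begin{theorem}\label{thm:lb}
We have $D_m(\mathrm{Borda})\ge3-O\big(\sqrt{\log m/m}\big)$. In peer selection, there are instances on which Borda has distortion $3-O(1/m)$.
\end{theorem}
\begin{proof}
We formalize \cref{eg1}, and assume that $m$ is large. The space consists of a point $z$ and some \emph{outer} points, with all distinct points at distance $1$. A candidate is \emph{central} if it is at $z$, and \emph{outer} otherwise. Let $J$ be the number of outer candidates, and let $W_0$ be the outer candidate of smallest index. All voters break ties in favor of $W_0$, then the other outer candidates, and then the central candidates. We specify below how they order the central candidates.

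\paragraph{Case 1. Representative candidates.} Let $\eps=\sqrt{(\ln m)/m}$ and $\beta=\frac13+\eps$. Place mass $1-\beta$ at $z$, and spread mass $\beta$ evenly over $2m^2$ outer points. At each location, split the voters evenly among all orders of the central candidates.

By Hoeffding's inequality, $|J-\beta m|\le\eps m$ with probability at least $1-2/m^2$. Assume this holds, so that $1\le J\le m-1$. Each central candidate has score
\[
(1-\beta)J+\frac{m-J-1}{2}.
\]
The voters at $z$ give $W_0$ exactly $J-1$ points. The other voters give it $m-1$ points, except possibly those who share a location with a candidate, whose mass is at most $1/(2m)$. The score of $W_0$ is therefore at least $(1-\beta)(J-1)+\beta(m-1)-\frac12$. It exceeds the score of a central candidate by at least
\[
\beta m-\frac{m-J}{2}-1\ \ge\ \frac{(3\beta-1-\eps)\,m}{2}-1\ =\ \eps m-1\ >\ 0 .
\]
So the winner is outer, and has social cost at least $1-1/(2m^2)$. A central candidate has social cost $\beta$. Thus $D_m(\mathrm{Borda})\ge(1-2/m^2)(1-1/(2m^2))/\beta=3-O(\eps)$.

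\paragraph{Case 2. Peer selection.} Let $J$ be the smallest even integer larger than $(m+3)/3$. Place $J$ voters at distinct outer points and the other $a=m-J$ at $z$. The voters at $z$ use the $a$ cyclic shifts of an order on the central candidates. Half of the outer voters use this order, and half use its reverse.

Each central candidate receives $aJ+m(a-1)/2$ points in total, while $W_0$ receives at least $a(J-1)+J(m-2)$. Since $2J+a\le2m$, the difference is at least $m(3J-m-3)/2>0$. So the winner is outer, and the distortion is $(m-1)/J=3-O(1/m)$.
\end{proof}

\section{Distortion of General Positional Rules}\label{sec:general}
The thresholds of \cref{sec:program} also determine the order of the distortion for an arbitrary scoring vector $g$. Let
\[
U=\sum_{i=1}^m(1-g_i),\qquad L_j=\sum_{i=1}^{m-j}\big(g_i-g_{m-j+1}\big)\quad(1\le j\le m).
\]
Then $U\ge1$. Since $L_j=\sum_{i=1}^m\max\{g_i-g_{m-j+1},0\}$, the sequence $L_j$ is non-increasing, and $L_m=0$. Define
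\begin{equation}\label{eq:kappa}
\kappa=\kappa(g)=\min\Big\{j\ge1:\ L_j\le\frac{jU}{m}\Big\}.
\end{equation}
Informally, $\kappa/m$ is the size of the smallest minority that can elect one of its own members, up to a constant factor.

\begin{theorem}\label{thm:general}
For every $m\ge2$ and every positional rule $g$,
\[
\frac{m}{24\,\kappa(g)}\ \le\ D_m(g)\ \le\ \frac{17\,m}{\kappa(g)} .
\]
\end{theorem}
\begin{proof}
We prove the two bounds separately.

\paragraph{Upper bound.} We claim that for $0\le s<R$,
\begin{equation}\label{eq:level}
4F(s)+8H(s)\ \ge\ \kappa/m .
\end{equation}
Given this, integrating over $s$ and using \cref{lem:threshold} gives $R\le(m/\kappa)(8\,SC(o)+8\bar r)$. Since $SC(W)\le SC(o)+R$, we get $\E[SC(W)]\le(1+16m/\kappa)\,SC(o)$, which proves the upper bound.

To show \cref{eq:level}, let $J\ge1$ be the number of candidates of radius greater than $s$, and let $I$ be the set of the other $m-J$ candidates. If $J\ge\kappa/8$, then $8H(s)\ge\kappa/m$ and we are done. So assume $J<\kappa/8$, which implies $\kappa\ge9$ and $J<m/8$. Write
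\[
g_*=g_{m-J+1},\qquad \Gamma=\sum_{i=J}^{m-J}(g_i-g_*).
\]

We first bound $\Gamma$ from below. For $i<J$, we have $g_i-g_*\le(1-g_{2J})+(g_{i+J}-g_*)$, and the index $i+J$ lies in $[J,m-J]$. Also $1-g_{2J}\le U/(m-2J+1)\le4U/(3m)$. Summing over $i<J$ and adding $\Gamma$,
\[
L_J\ \le\ 2\Gamma+\frac{4JU}{3m}\ \le\ 2\Gamma+\frac{\kappa U}{6m}.
\]
On the other hand, $L_J\ge L_{\kappa-1}>(\kappa-1)U/m\ge8\kappa U/(9m)$ by the definition of $\kappa$. Hence $\Gamma\ge\kappa U/(3m)$.

Now consider a voter with $T_v>s$, who ranks all of $I$ above $W$. Suppose this voter has $W$ in position $q$, so that $m-J+1\le q\le m$. The sum over $I$ of the lead in points over $W$ is at least
\[
\sum_{i=q-(m-J)}^{q-1}(g_i-g_q)\ \ge\ \Gamma,
\]
because the range of $i$ contains $[J,m-J]$ and $g_q\le g_*$. For any other voter, the same sum is at least $-U$. Since $W$ has the largest score, $(1-F(s))\,\Gamma\le F(s)\,U$. With $\tau=\kappa/(3m)\le\frac13$, this gives $F(s)\ge\tau/(1+\tau)\ge\kappa/(4m)$, which proves \cref{eq:level}.

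\paragraph{Lower bound.} Since $D_m(g)\ge1$, we may assume $\kappa\le m/24$. Take two points $z$ and $y$ at distance $1$. Place mass $\beta=3\kappa/m\le\frac18$ at $y$, and the rest at $z$. All voters rank the candidates at $y$ in one common order, whose first element we call $W_0$. At each location, the voters are split evenly among all orders of the candidates at $z$.

Let $J$ be the number of candidates at $y$, so that $\E[J]=3\kappa$. Markov's inequality gives $\Pr[J>m/2]\le\frac14$, and Chebyshev's inequality gives $\Pr[J<\kappa]\le3\kappa/(2\kappa+1)^2\le\frac13$. So $\kappa\le J\le m/2$ with probability at least $5/12$. Assume this holds.

Among the voters at $z$, a candidate at $z$ leads $W_0$ on average by
\[
\frac{L_J}{m-J}\ \le\ \frac{2L_\kappa}{m}\ \le\ \frac{2\kappa U}{m^2}.
\]
Among the voters at $y$, it trails $W_0$ on average by $\frac1{m-J}\sum_{i>J}(1-g_i)\ge U/m$. Since $\beta U/m=3\kappa U/m^2$, the candidate $W_0$ outscores every candidate at $z$. The winner is then at $y$, and the distortion is $(1-\beta)/\beta\ge7m/(24\kappa)$. Therefore $D_m(g)\ge\frac5{12}\cdot\frac{7m}{24\kappa}\ge\frac{m}{24\kappa}$.
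\end{proof}

\paragraph{Examples.} For $k$-approval, $U=m-k$, while $L_j=k$ for $j\le m-k$ and $L_j=0$ otherwise. Thus
\[
\kappa=\min\big\{\lceil mk/(m-k)\rceil,\ m-k+1\big\}=\Theta(\min\{k,m-k\}).
\]
For $k=1$ and $k=m-1$, this recovers the linear distortion of Plurality and Veto shown in~\cite{CDK18}. The Dowdall rule gives points proportional to $1/i$, which normalizes to $g_i=(m/i-1)/(m-1)$. Here $U=\Theta(m)$ and $L_j=\Theta(\log m)$ for $j\le m/2$. So $\kappa=\Theta(\log m)$, and the expected distortion is $\Theta(m/\log m)$.

\section{Open Questions}
The most immediate question concerns a fixed number of candidates. We do not know whether $D_m(\mathrm{Borda})\le3$ for every $m$. Our bound exceeds $3$ only because the empirical tail $H$ can be larger than $V$, and the analysis gives no credit for the samples in which it is smaller.

A second question is to find the best positional rule for representative candidates. \cref{thm:general} identifies the rules that are within a constant factor of the best, but the exact constant of each requires its own version of \cref{thm:main}. The two-draw form of our program relies on the linearity of the Borda scores.

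Finally, it would be interesting to determine the exact distortion of Copeland in this model, and to let the ballots be cast by deliberating groups as in~\cite{GGM25}.

\end{document}
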